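\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Zc}{\mathcal{Z}}
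\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}

\title{Critical zeros of lacunary series over ideal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $K=\Q(\sqrt D)$ be a quadratic field of discriminant $D$, real or imaginary, with class group $\Cl(K)$, class number $h$ and Kronecker symbol $\chi$. We call any function $\psi:\Cl(K)\to[-1,1]$ a ``weight'', and we attach to it the series
\begin{equation}
L(s)=L(s,\psi)=\sum_\af\psi(\af)(N\af)^{-s}=\sum_n\lambda(n)n^{-s}.
\end{equation}
Conjugate ideals have equal norms and lie in inverse classes. Hence the $L$-function of a class group character comes from a weight, namely the real part of the character. At the other extreme, the characteristic function of one class gives the zeta function of that class, which for $D<0$ is an Epstein zeta function.

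We have $|\lambda(n)|\le\tau(n)$. Being a linear combination of class group $L$-functions, $L(s)$ has at most a simple pole at $s=1$ and satisfies
\begin{equation}\label{fe}
L(s)=X(s)L(1-s).
\end{equation}
Here, with $Q=\sqrt{|D|}/2\pi$, the factor $X(s)$ is $Q^{1-2s}\Gamma(1-s)/\Gamma(s)$ if $D<0$ and $(2Q)^{1-2s}\Gamma^2(\frac{1-s}2)/\Gamma^2(\frac s2)$ if $D>0$. We always assume that the series begins with the term $a^{-s}$ for some $a\le|D|$; that is, $\lambda(a)=1$ and $\lambda(n)=0$ for $n<a$.

Let $N(T)$ count all the zeros $\beta+i\gamma$ of $L(s)$ with $T<\gamma\le2T$, with multiplicity. Let $N_{00}(T)$ count those which are simple and have $\beta=1/2$. For class group characters Conrey and Iwaniec \cite{CI2} proved
\begin{equation}\label{CI}
N_{00}(T)=N(T)+O\big(T\log|D|+(L(1,\chi)\log T)^{1/4}T\log T\big).
\end{equation}
So almost all zeros in a range of heights are simple and critical if the coefficients are made sparse by a small value of $L(1,\chi)$.

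This source of lacunarity has now been ruled out. By the recent work \cite{O}, reproved in \cite{Ba} and \cite{Ke}, there are no Landau--Siegel zeros. Hence $L(1,\chi)\gg1/\log|D|$ by a classical theorem of Hecke, and the error term in \eqref{CI} is never of smaller order than $N(T)$. A better exponent would not change this.

We show that the phenomenon behind \eqref{CI} is nevertheless real. We prove a formula of the same kind for every weight, with any exponent below $1$ in place of $1/4$. It gives 100\% of the zeros for series which do exist, and in the basic example we find exactly how far this goes. Lacunarity will be measured in two ways.

\begin{definition}
Let $\square(x)$ be $1$ if $x$ is the square of a positive integer and $0$ otherwise. We put
\begin{equation}
\varepsilon=a\sum_{n\le T^2}\frac{(\lambda(n)-\square(n/a))^2}{n},\qquad
\delta=\frac{L(1,\chi)}h\sum_{\Ac\in\Cl(K)}|\psi(\Ac)|.
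\end{equation}
\end{definition}

The squares cannot be avoided, because $\af$ and $d\af$ belong to the same class. The number $\delta$ is the density of ideals counted with $|\psi|$. Unlike $L(1,\chi)$, it can be as small as $|D|^{-1/2}$.

As usual $e(x)=e^{2\pi ix}$, and a star on a sum restricts it to reduced residues. From Section \ref{sec:model} on most letters get a new meaning.

\section{Statement of Results}

Throughout, $C_0$ is a sufficiently large absolute constant. All results are unconditional, and none of the proofs uses \cite{O}.

\begin{theorem}\label{thm:main}
For every quadratic field, every weight $\psi$ and every $T\ge|D|^{C_0}$ we have
\begin{equation}\label{main}
N_{00}(T)=N(T)+O\big(\varepsilon\log^2(2+1/\varepsilon)\,T\log T+T^{14/15}\big)
\end{equation}
where the implied constant is absolute.
\end{theorem}

The next result requires nothing of the first coefficients except $\lambda(1)=1$.

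\begin{theorem}\label{thm:sparse}
If $\psi$ equals $1$ on the principal class and $T\ge|D|^{C_0}$, then
\begin{equation}
N_{00}(T)=N(T)+O\Big(T\log|D|+\frac{\log\log T}{\log(2+1/\delta)}\,T\log T\Big)
\end{equation}
where the implied constant is absolute.
\end{theorem}

For example, let $\psi$ be the real part of a character of a subgroup of index $H$, extended by zero. Then $N_{00}(T)\sim N(T)$ as soon as $\log T/\log|D|$ and $\log H/\log\log T$ tend to infinity. For a single class Theorem \ref{thm:main} gives much more.

\begin{corollary}\label{cor:class}
Let $D<0$, let $L(s)$ be the zeta function of a class of least norm $a$, and suppose $k=\sqrt{|D|}/2a\ge2$. Then
\begin{equation}\label{epsclass}
\varepsilon\ll\frac{\log T}k+\tau(|D|)\Big(\frac{\log T}k\Big)^2.
\end{equation}
Hence $N_{00}(T)\sim N(T)$ whenever $T\ge|D|^{C_0}$ and $\log T=o\big(k/\sqrt{\tau(|D|)}\big)$.
\end{corollary}

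One would like to remove the upper restriction on $T$. This is impossible.

\begin{theorem}\label{thm:off}
Let $L(s)$ be the zeta function of the principal class of $\Q(\sqrt{-q})$, where $q\equiv3\pmod4$ is prime. For any $0<\mu_1\le\mu_2$ there is $\kappa>0$ with the following property. If $q$ is large and
\[\mu_1\sqrt q\le\log T\le\mu_2\sqrt q,\]
then at least $\kappa N(T)$ of the zeros with $T<\gamma\le2T$ lie off the critical line.
\end{theorem}

Since $\mu_1$ may be arbitrarily small, the last two results meet.

\begin{corollary}\label{cor:iff}
Let $q\to\infty$ over primes $q\equiv3\pmod4$, and let $T_q\ge q^{C_0}$. For the principal class, $N_{00}(T)\sim N(T)$ holds uniformly in $q^{C_0}\le T\le T_q$ if and only if $\log T_q=o(\sqrt q)$.
\end{corollary}

\begin{remarks*}
The closest earlier result which is not empty is due to Stark \cite{St}, following Deuring \cite{De}. For large $k$, all non-real zeros with $-1<\beta<2$ and $|\gamma|\le2k$ are simple and critical. Corollary \ref{cor:class} gives up a vanishing proportion of the zeros and reaches heights which are exponentially larger.

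For fixed $D$ and $T\to\infty$, Bombieri and Hejhal \cite{BH} obtained 100\% of the zeros on the line, assuming the Riemann Hypothesis and a spacing hypothesis for the class group $L$-functions. Theorem \ref{thm:off} shows that no such statement is uniform in $D$. Unconditionally a positive proportion of critical zeros is known \cite{Re}. The zeros off the line counted for fixed $D$ in \cite{DH}, \cite{La}, \cite{LL} have density zero.

We should say what is not achieved. For a character, \eqref{main} contains \eqref{CI} only because the latter has become trivial. We prove nothing new about an individual Hecke $L$-function, and in particular nothing like the two thirds now known in degree one \cite{AF}. Also, the exact threshold is determined only for the principal class and prime discriminants.
\end{remarks*}

\section{Gram's Method}

Conrey and Iwaniec follow Levinson and mollify. In general we have no Euler product from which to build a mollifier. Instead we count sign changes at points of Gram type, as Titchmarsh did for $\zeta(s)$, see \cite[Ch.~X]{T}. Until the end of Section \ref{sec:offdiag} we assume $T\ge|D|^{C_0}$, and a quantity is ``negligible'' if it is $O(T^{-10})$.

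Write $X(\frac12+it)=e^{-2i\theta(t)}$, so that $\theta'(t)=\log Qt+O(1/t)$. The function $Z(t)=e^{i\theta(t)}L(\frac12+it)$ is real. Since $|a^sL(s)-1|<\frac12$ for $\Re s\ge Ca\log2a$, the argument principle and Jensen's formula give in the usual way
\begin{equation}\label{NT}
\pi N(T)=\theta(2T)-\theta(T)-T\log a+O(T^{1/2})\asymp T\log T.
\end{equation}

\begin{lemma}\label{lem:gram}
Let $A(t)$ be a continuously differentiable complex function. Let $U\subset[T,2T]$ be a union of $m$ non-overlapping closed intervals on which
\begin{equation}\label{dom}
\big|Z(t)-2\Re\big(e^{i\theta(t)}a^{-\frac12-it}A(t)\big)\big|<2a^{-\frac12}|A(t)|.
\end{equation}
Then
\[N(T)-N_{00}(T)\ll m+(T-|U|)\log T+\Big|\int_U\Im\frac{A'}{A}(t)\,dt\Big|+T^{1/2}.\]
\end{lemma}

\begin{proof}
On each interval take a continuous branch of $\vartheta(t)=\theta(t)-t\log a+\arg A(t)$. Where $\vartheta(t)=j\pi$, the sign of $Z(t)$ is $(-1)^j$ by \eqref{dom}. Therefore the number $N_1$ of distinct critical zeros of odd order is at least $\pi^{-1}\int_U\vartheta'-2m$. By \eqref{NT} the asserted bound holds for $N(T)-N_1$. Finally $N(T)-N_{00}(T)\le\frac32(N(T)-N_1)$, because a critical zero of odd order $r\ge3$ contributes $r-1\ge\frac23r$ to $N(T)-N_1$.
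\end{proof}

\section{A Partition of $L(s)$}

Fix a smooth real function $V$ on $\R^+$ with $V(y)=1$ for $y\le\frac12$ and $V(y)+V(1/y)=1$. Its Mellin transform $\tilde V(w)$ is odd, has residue $1$ at $w=0$ and decays rapidly. For $s=\frac12+it$, $T\le t\le2T$, put
\[B(t)=\sum_n\lambda(n)V\Big(\frac n{Qt}\Big)n^{-s}=\frac1{2\pi i}\int_{(1)}L(s+w)(Qt)^w\tilde V(w)\,dw.\]
Move to $\Re w=-\frac14$ and apply \eqref{fe}. For $|w|\le t^{1/100}$ Stirling's formula gives $X(s+w)=X(s)(Qt)^{-2w}(1+O(t^{-49/50}))$. With the convexity bound this yields $B(t)=L(s)-X(s)\overline{B(t)}+O(T^{-1/3})$, that is
\begin{equation}\label{afe}
Z(t)=2\Re\big(e^{i\theta(t)}B(t)\big)+O(T^{-1/3}).
\end{equation}

The sum $B(t)$ has length about $QT$, and the classical mean value theorem would lose the factor $Q$. For a single class this is exactly what the lacunarity saves. We need the following estimate, whose proof is postponed to Sections \ref{sec:farey} and \ref{sec:offdiag}. Put
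\[\Lambda=\sum_{T/8<n\le T^2}\lambda(n)^2n^{-1}.\]

\begin{proposition}\label{prop:mean}
Let $W$ be real, smooth and supported in $[T/8,|D|T]$, with $y^jW^{(j)}(y)\ll_j1$. Then
\[\int_T^{2T}\Big|\sum_n\lambda(n)W(n)n^{-\frac12-it}\Big|^2dt\ll T\Lambda+T^{12/13}.\]
\end{proposition}

Write $B=B_0+B_1$ with $B_0(t)=\sum\lambda(n)V(n/T)n^{-s}$, and introduce the norm
\[\|F\|^2=\frac1T\int_T^{2T}\big(|F(t)|^2+|F'(t)|^2(\log T)^{-2}\big)dt.\]
The coefficients of $B_1$ carry the factor $W_x(n)=V(n/QTx)-V(n/T)$ with $x=t/T$. We remove the dependence on $t$ by the inequality $|f(x)|^2\ll\int_1^2(|f|^2+|f'|^2)$. Proposition \ref{prop:mean} applies to $W_x$, to its derivatives in $x$, and to their products with $\log n/\log T$. Hence
\begin{equation}\label{B1}
\|B_1\|^2\ll\Lambda+T^{-1/13}.
\end{equation}

Cut $[T,2T]$ into $[T\log T]$ equal ``cells''. Since $\max_I|F|^2\le|I|^{-1}\int_I|F|^2+2\int_I|FF'|$ for any interval $I$, we have
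\begin{equation}\label{cells}
\#\{\text{cells on which }\max|F|\ge\xi\}\ll\xi^{-2}\|F\|^2T\log T.
\end{equation}

\section{Conclusion of the Lower Bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\varepsilon<1/10$. Put $w=\min(1/\varepsilon,T^{1/14})$ and
\[A(t)=\prod_{p\le w}(1-p^{-1-2it})^{-1}=\sum_{p\mid d\,\Rightarrow\,p\le w}d^{-1-2it}.\]
For all $t$ we have $|A|\gg1/\log w$, $A'/A\ll\log w$ and $\log A\ll\log\log w$.

Let $R=B-a^{-s}A$. By the mean value theorem of Montgomery and Vaughan, the terms $d>T^{1/4}$ of $A$ have squared norm $O(T^{-1/5})$. After their removal $B_0-a^{-s}A$ is a Dirichlet polynomial of length $2T$. Its $n$-th coefficient is at most $|\lambda(n)-\square(n/a)|$, plus $1$ if $n=ad^2$ with $d>w$. So its squared norm is $O((\varepsilon+1/w)/a)$. Moreover $a\Lambda\ll\varepsilon+aT^{-1/2}$. Together with \eqref{B1} this gives $a\|R\|^2\ll1/w$.

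By \eqref{afe} and \eqref{cells} the inequality \eqref{dom} holds on all but $m\ll w^{-1}(\log w)^2T\log T$ cells. Let $U$ be the union of the other cells. It has at most $m+1$ components, and $T-|U|\ll m/\log T$. Subtracting the bad cells from the integral over $[T,2T]$ we get $\int_U\Im A'/A\ll\log\log T+m$. Lemma \ref{lem:gram} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We may assume $\delta\le(\log T)^{-100}$. The class number formula gives $\delta\ge L(1,\chi)/h\gg|D|^{-1/2}$. By contour integration and the convexity bound,
\[\sum_{\af\in\Ac}e^{-N\af/x}=\frac{L(1,\chi)}hx+O(x^{1/2}|D|^{1/3}).\]
Hence $\sum_{D^2<n\le T^2}|\lambda(n)|n^{-1}\ll\delta\log T$. Take $A(t)=\sum_{n\le D^2}\lambda(n)n^{-s}$. Using \eqref{B1}, the bound $\lambda^2\le\tau^{3/2}|\lambda|^{1/2}$ and Cauchy's inequality, we find
\[\|B-A\|^2\ll(\log T)^4(\delta\log T)^{1/2}+T^{-1/13}\ll\delta^{1/3}.\]
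Put $\xi=\delta^{1/12}$. Then $|B-A|<\xi/2$ on all but $O(\delta^{1/6}T\log T)$ cells.

Since $\lambda(1)=1$, Littlewood's lemma gives $\int_T^{2T}\log|A|\ge-O(\log T)$. The mean value theorem gives $\int_T^{2T}\log^+|A|\ll T\log\log T$. Therefore the set where $|A|<\xi$ has measure $O(T\log\log T/\log(1/\delta))$.

A non-zero exponential polynomial with $n$ terms and real frequencies in $[-\Delta,\Delta]$ has $O(\Delta T+n)$ zeros in $[T,2T]$, see \cite[Part III]{PS}. So $|A|^2-\xi^2$ and $\Re A$ have $O(T\log|D|)$ zeros there. Let $U$ be the part of the good cells where $|A|\ge\xi$, cut at the zeros of $\Re A$. It consists of $O(T\log|D|+\delta^{1/6}T\log T)$ intervals. On each of them \eqref{dom} holds and $\arg A$ changes by at most $\pi$. Now apply Lemma \ref{lem:gram}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Let $f(x,y)=ax^2+bxy+cy^2$ be the reduced form of the class. Then $2(\lambda(n)-\square(n/a))$ is the number $r(n)$ of solutions of $f(x,y)=n$ with $y\ne0$. We have $4af=u^2+|D|y^2$ with $u=2ax+by$. So $r(n)=0$ for $n<|D|/4a$, and for all $X$
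\begin{equation}\label{count}
\sum_{n\le X}r(n)\ll X|D|^{-1/2}.
\end{equation}
This bound holds for every reduced form.

The sum of $r(n)^2$ over $n\le X$ counts solutions of
\[(u-u')(u+u')=|D|(y'-y)(y'+y).\]
Those with $y=\pm y'$ are covered by \eqref{count}. For the others there is a factorization $|D|=d_1d_2$ with $d_1\mid u-u'$ and $d_2\mid u+u'$. Dividing out, we get $m_1m_2=n_1n_2\ne0$ with $|n_i|\le Y=4\sqrt{aX/|D|}$ and $|m_i|\le M_i$, where $M_1M_2=Y^2$. Writing $m_1/n_1=j/l$ in lowest terms, we see that there are
\[\ll\sum_{j\le Y}\sum_l\min(M_1Yj^{-2},M_2Yl^{-2})\ll Y^2\log Y\]
solutions. Hence $\sum_{n\le X}r(n)^2\ll X|D|^{-1/2}+\tau(|D|)a|D|^{-1}X\log X$, and \eqref{epsclass} follows by partial summation.
\end{proof}

\section{Exponential Sums on Farey Arcs}\label{sec:farey}

As in \cite{CI1} and \cite{CI2}, the off-diagonal terms are handled by Kloosterman's circle method. However, we compute no main term. We only compare a short range of frequencies with the whole circle.

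Put $P=T^{1/C_0}\ge|D|$. The exponents in $P^{O(1)}$ do not depend on $C_0$. Let $T\le N\le T^2$, let $g$ be real, smooth and supported in $[1,4]$ with $g^{(j)}\ll_j1$, and put
\[S(\alpha)=\sum_n\lambda(n)g(n/N)e(\alpha n).\]
The arcs
\begin{equation}\label{arcs}
\alpha=b/c+\beta,\qquad(b,c)=1,\quad c\le\sqrt N,\quad|\beta|\le1/(c\sqrt N)
\end{equation}
cover the circle. Each lies between the two Farey neighbours of its centre, so no point is covered more than three times. Write $c=c_1c_2$, where $c_2$ is the largest divisor of $c$ prime to $2D$.

\begin{lemma}\label{lem:arcs}
On the arc \eqref{arcs} we have $S=S_0+S_1$ with
\[S_0=\rho(b,c)\int g(y/N)e(\beta y)\,dy,\qquad S_1\ll P^{O(1)}\sqrt N.\]
Here $\rho(c)=|\rho(b,c)|$ does not depend on $b$, $N$ or $g$. Moreover, for fixed $c,\beta$ and any interval $J\subset[0,1]$,
\begin{equation}\label{equi}
\sideset{}{^*}\sum_{b/c\in J}|S_1|^2=|J|\sideset{}{^*}\sum_{b\bmod c}|S_1|^2+O\big(P^{O(1)}N\min(c,c_1\sqrt c)\big).
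\end{equation}
\end{lemma}

\begin{proof}
We first write $S$ as a sum over lattice points,
\begin{equation}\label{lattice}
S(\alpha)=\sum_j\psi_j\sum_{\x\in\Z^2}w_j(\x)g(f_j(\x)/N)e(\alpha f_j(\x)).
\end{equation}
There are $P^{O(1)}$ indices $j$, and $|\psi_j|\le1$. Each $f_j$ is the form $\pm N\nu/N\bfr$ on an ideal $\bfr$, with coefficients $\ll P^{O(1)}$. Each $w_j$ is homogeneous of degree zero, is supported where $f_j(\x)\gg|\x|^2$, and has $r$-th derivatives $\ll_rP^{O(r)}$ on the unit circle.

For $D<0$ take the reduced forms and constant $w_j$. For $D>0$ the ideals of a class correspond to $\nu\in\bfr$ modulo units. We account for the units by a smooth weight in $\log|\nu/\nu'|$, split it into $O(D)$ bumps of bounded width, and separate the two signs of the norm. For a bump centred at $r$, the vectors $(e^{-r/2}\nu,e^{r/2}\nu')/\sqrt{N\bfr}$ form a lattice of covolume $\sqrt D$ with no non-zero vector shorter than $1$. A reduced basis has vectors of length $O(\sqrt D)$, and we use it for the coordinates $\x$. On the bump the two components are comparable, so all the stated properties hold.

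By Poisson's formula
\[S(b/c+\beta)=c^{-2}\sum_j\psi_j\sum_{\kk\in\Z^2}G_j(b,c;\kk)I_j(\kk),\]
where
\begin{align*}
G_j(b,c;\kk)&=\sum_{\x\bmod c}e\Big(\frac{bf_j(\x)+\kk\cdot\x}c\Big),\\
I_j(\kk)&=\int w_j(\x)g(f_j(\x)/N)e\Big(\beta f_j(\x)-\frac{\kk\cdot\x}c\Big)d\x.
\end{align*}
Squaring out gives $|G_j|\le c|D|^{1/2}$. Let $S_0$ be the part with $\kk=0$. By homogeneity it has the stated form, and $\rho(b,c)$ is a fixed linear combination of the numbers $c^{-2}G_j(b,c;0)$.

We claim that $G_j(b,c;0)=\pm G_j(1,c;0)$ with a sign independent of $j$. It suffices to take $c=p^r$. Then the Gauss sum is $\sum e(bu_jN\nu/p^r)$ over the integers $\nu$ of $K$ modulo $p^r$, with a $p$-adic unit $u_j$. It does not change when $b$ is multiplied by the norm of a local unit. If $p\nmid D$, every unit is such a norm. If $p\mid D$, these norms form a subgroup of index two. In that case exactly $p^{2r-i}$ residues $\nu$ have $p^i\mid N\nu$, for $i\le r$. So the sum over all reduced $b$ is $p^rp^r-p^{r-1}p^{r+1}=0$, and the values on the two cosets are opposite. This proves the claim.

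By partial integration we may discard, with negligible error, all $\kk$ except those with
\begin{equation}\label{kk}
|\kk|/c\le P^{O(1)}\big(N^{-1/2}+|\beta|N^{1/2}\big).
\end{equation}
In particular $|\kk|\le P^{O(1)}$. The Fourier transform of $e(\beta f_j)$ has modulus $|\beta|^{-1}|D|^{-1/2}$, and that of $w_jg(f_j/N)$ has $L^1$-norm $\ll P^{O(1)}$. Hence $I_j\ll P^{O(1)}\min(N,1/|\beta|)$. For $\kk\ne0$ this and \eqref{kk} give $I_j\ll P^{O(1)}c\sqrt N$, which proves the bound for $S_1$.

Next, $G_j(b,c;\kk)=G_j(bc_2,c_1;\kk)G_j(bc_1,c_2;\kk)$. Completing the square, the last factor is
\[G_j(1,c_2;0)\,e\big(\overline{bc_1D}\,f_j(k_2,-k_1)/c_2\big).\]
Therefore $|S_1|^2$ is, up to a negligible error, a sum of $P^{O(1)}$ terms
\[u(b)\,e\big(l\,\overline{bc_1D}/c_2\big),\]
where $|l|\le P^{O(1)}$, and $u(b)\ll P^{O(1)}N$ has period $c_1$. Fix the class of $b$ modulo $c_1$. If $l=0$, the number of reduced $b$ in this class with $b/c\in J$ is $|J|\varphi(c_2)+O(\tau(c_2))$. If $l\ne0$, both the incomplete and the complete sum are $\ll P^{O(1)}\sqrt c$ by Weil's bound for Kloosterman sums. This gives \eqref{equi} with $c_1\sqrt c$. The bound with $c$ is trivial.
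\end{proof}

\section{Estimating the Off-diagonal Range}\label{sec:offdiag}

We now prove Proposition \ref{prop:mean}. Put $\Mf=\sum_{c\le T^{2/3}}\varphi(c)\rho(c)^2$. First take $T^{3/2}\le N\le T^2/4$ and a fixed non-zero $g\ge0$. Integrate the inequality $|S_0|^2\le2|S|^2+2|S_1|^2$ over the arcs with $c\le T^{2/3}$. This gives
\[N\Mf\ll\sum_{N<n\le4N}\lambda(n)^2+P^{O(1)}T^{2/3}N^{1/2}.\]
Dividing by $N$ and summing over powers of two, we obtain
\begin{equation}\label{Mf}
\Mf\log T\ll\Lambda+P^{O(1)}T^{-1/12}.
\end{equation}

Split the sum in the proposition smoothly into pieces
\[D_N(t)=N^{-1/2}\sum_n\lambda(n)g(n/N)n^{-it},\]
where $N\le|D|T$ is a power of two and $g=g_N$ is as before. Let $\Phi$ be a smooth majorant of $[1,2]$ supported in $[\frac12,3]$. With respect to $\Phi(t/T)dt$, the pieces $D_N$ and $D_{N'}$ with $N'\ge8N$ are orthogonal up to a negligible error. So it suffices to add up the mean squares of the pieces. Those with $N\le8T$ contribute $O(T\Lambda)$ by the classical theorem.

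Let $N>8T$ and $J=[T/200N,2T/N]$. Take a smooth $g_1$ supported in $[\frac12,8]$ and equal to $1$ on $[1,4]$. For $T/2\le t\le3T$ the Fourier transform of $g_1(x/N)x^{-it}$ is negligible, and rapidly decreasing, outside $-J$. Hence, up to a negligible error,
\[D_N(t)=N^{-1/2}\int g_1(x/N)u(x)x^{-it}dx,\qquad u(x)=\int_{-J}S(\alpha)e(-\alpha x)\,d\alpha.\]
Plancherel's theorem, for the Mellin transform and then for the Fourier transform, gives
\[\int\Phi(t/T)|D_N(t)|^2dt\ll1+\int_J|S(\alpha)|^2d\alpha.\]
The arcs which meet $J$ have centres in $J'=[T/400N,4T/N]$.

For the contribution of $S_1$ we use \eqref{equi} with $J'$. After integration in $\beta$ and summation over $c$, the error term is
\[\ll P^{O(1)}N^{1/2}\sum_{c\le\sqrt N}c_1^{1/2}c^{-1/4}\ll P^{O(1)}N^{7/8}.\]
In the main term we use $|S_1|^2\le2|S|^2+2|S_0|^2$ on all arcs. Thus $S_1$ contributes
\[\ll\frac TN\sum_{N<n\le4N}\lambda(n)^2+T\Mf+P^{O(1)}T^{7/8}.\]
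The contribution of $S_0$ is
\[\ll N\sum_{c\le\sqrt N}\rho(c)^2\sideset{}{^*}\sum_{b/c\in J'}1\ll T\sum_{c\le\sqrt N}\rho(c)^2\sideset{}{^*}\sum_{b/c\in J'}\frac cb.\]
Each fraction belongs to $J'$ for $O(1)$ values of $N$, and
\[\sideset{}{^*}\sum_{b\le c}\frac cb\le c\prod_{p\le c,\ p\nmid c}\Big(1-\frac1p\Big)^{-1}\ll\varphi(c)\log2c.\]
Summing over $N$ we get the total $O(T\Lambda+T\Mf\log T+P^{O(1)}T^{7/8})$. By \eqref{Mf} this proves Proposition \ref{prop:mean} if $C_0$ is large. The proofs of Theorems \ref{thm:main} and \ref{thm:sparse} are complete.

\section{A Random Model}\label{sec:model}

The rest of the paper proves Theorem \ref{thm:off}. Put $\Lc=\log T$ and $\ell=\log q$. By compactness we may let $q\to\infty$ with $\Lc/\sqrt q\to\mu\in(0,\infty)$. We must show that the proportion of zeros off the line stays away from zero. Constants may depend on $\mu$.

The plan is as follows. Near the critical line $L(s)/\zeta(2s)$ resembles $1$ plus a Gaussian noise, whose intensity is proportional to $\mu$. A resonator in the manner of Soundararajan \cite{So} forces an initial segment of this series to vanish, for a positive proportion of heights. The three circles theorem then gives a zero of $L(s)$. The passage between Euler products and short polynomials follows the method of \cite{RS}.

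From now on $\psi$ runs over the characters of $\Cl(K)$. The class number is odd, so all of them are complex except the trivial character $\psi_0$. We have $\pi h=\sqrt q\,L(1,\chi)$, so $L(1,\chi)\Lc\asymp h$. By Siegel's theorem $q^{-1/10}\ll L(1,\chi)\ll\ell$. Put
\[F(s)=\frac{L(s)}{\zeta(2s)}=\sum_n\lambda^*(n)n^{-s}=\frac1h\sum_\psi\prod_pF_p(\psi,p^{-s}).\]
Here $F_p(\psi,x)=\sum_{k\in\Z}\psi(\pf)^kx^{|k|}$ if $p=\pf\bar\pf$ splits, $F_p=1$ if $p$ is inert, and $F_q=1+x$. Let $\lambda_\psi(p)=\sum_{N\pf=p}\psi(\pf)$ and $\lambda_0=\lambda_{\psi_0}$.

We cut the primes at
\[y=\exp(\ell^{10}),\qquad z=T^{1/G},\qquad\text{where }G=\ell^6.\]
A complex Hecke character has no exceptional zero. So the prime ideal theorem (see \cite[Theorems 5.13 and 5.35]{IK}) gives $\sum_{p\le x}\lambda_\psi(p)\ll x\exp(-c\sqrt{\log x})$ for $x\ge y$ and $\psi\ne\psi_0$. Since $\lambda_\psi\lambda_{\psi'}=\lambda_{\psi\psi'}+\lambda_{\psi\bar\psi'}$ at primes $p>q$, we deduce
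\begin{equation}\label{orth}
\sum_p\frac{\lambda_\psi(p)\lambda_{\psi'}(p)}{p^{1+w}}=\nu\sum_p\frac{\lambda_0(p)}{p^{1+w}}+O(e^{-\ell^4})
\end{equation}
for $p$ in any interval beyond $y$, $\Re w\ge0$ and $|w|\le5$. Here $\nu$ is the number of signs for which $\psi'=\psi^{\pm1}$.

Put
\[\Pi=\prod_{\substack{p\le y\\ \chi(p)=1}}\frac{p+1}{p-1}\ll\ell^{20},\qquad V=\sum_{y<p\le z}\frac{\lambda_0(p)}p.\]
The Euler factors of $\zeta_K(1)$ with $p\le y$ have product $\sim\zeta(2)\Pi$. Also $L(1+w,\chi)=L(1,\chi)+O(|w|\ell^2)$ for $\Re w\ge0$, $|w|\le1$. Hence
\begin{equation}\label{euler}
\exp\Big(\sum_{p>y}\frac{\lambda_0(p)}{p^{1+w}}\Big)\sim\frac{L(1,\chi)}{\zeta(2)\Pi w}\qquad\text{if }\Re w>0,\ |w|\log z\le1.
\end{equation}
The primes $y<p\le z$ contribute $V+O(|w|\log z)$ to the sum. Taking $w=1/\log z$ we find
\begin{equation}\label{V}
e^V\asymp h/(G\Pi),\qquad V\asymp\ell.
\end{equation}

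Let $X_p$ be independent and uniform on the unit circle, and extend them to a completely multiplicative function $X(n)$. From now on $\|\cdot\|_k$ is the norm in $L^k$ of this probability space. Let $E_\psi(w)$, $M_\psi(w)$, $R_\psi(w)$ be the products of $F_p(\psi,X_pp^{-1/2-w})$ over $p\le y$, $y<p\le z$, $p>z$ respectively. Put $E_\psi=E_\psi(0)$.

The $k$-th absolute moment of one factor is $1+\frac14k^2\lambda_\psi(p)^2p^{-1-2\Re w}+O(p^{-2})$. Hence $\|E_\psi(w)\|_k\ll\ell^{O_k(1)}$ for $\Re w\ge-1/\log y$. By Cauchy's formula, $\|E_\psi(w)-E_\psi\|_k\ll|w|\ell^{O_k(1)}$ for $\Re w\ge0$. For $\Re w=1/\Lc$ we have $\|R_\psi(w)\|_k\ll G^{O_k(1)}$. For the same $w$, by \eqref{orth} and \eqref{euler}, $\|M_\psi(w)R_\psi(w)\|_3$ is $O(h^{3/4})$ if $\psi\ne\psi_0$ and $O(h^{3/2})$ if $\psi=\psi_0$.

For $g\in C_c^\infty(\R)$ put
\[F[g]=\sum_n\lambda^*(n)g\Big(\frac{\log n}\Lc\Big)\frac{X(n)}{\sqrt n}.\]
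Write $g(\alpha)=\int\tilde g(\xi)e^{-(1+i\xi)\alpha}d\xi$ with a Schwartz function $\tilde g$. In such integrals we always put $w=(1+i\xi)/\Lc$. The range $|\xi|>\Lc$ may be discarded at a cost $O(q^{-A})$, for any $A$. Replacing $E_\psi(w)$ by $E_\psi$ costs $O(\ell^{O(1)}h^{3/4}/\Lc)$ in $L^3$. Therefore
\begin{equation}\label{Fg}
F[g]=\frac{g(0)}h\sum_\psi E_\psi+\frac1h\sum_\psi E_\psi Y_\psi[g]+o(1)\quad\text{in }L^3,
\end{equation}
where
\[Y_\psi[g]=\int\tilde g(\xi)\big(M_\psi(w)R_\psi(w)-1\big)d\xi.\]

\section{Averaging over the Small Primes}

\begin{lemma}\label{lem:small}
For every fixed $k$, the differences
\[\frac1h\sum_\psi E_\psi-1,\qquad\frac1h\sum_\psi|E_\psi|^2-\Pi\]
have $L^k$-norm $O(\exp(-c_k\sqrt\ell))$ with some $c_k>0$.
\end{lemma}

\begin{proof}
All the norms are $\ll\ell^{O_k(1)}$, so by interpolation it suffices to take $k=2$. The factor at $q$ is $1+O(q^{-1/2})$ and may be dropped.

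At a split prime put $x=X_p/\sqrt p$. The local factor of $E_\psi$, or of $|E_\psi|^2$, is $\sum_k\psi(\pf)^kb_p(k)$ with
\[b_p(k)=x^{|k|},\qquad\text{or}\qquad b_p(k)=\sum_jx^{|j|}\bar x^{|j-k|}.\]
The product of the $b_p(0)$ is $1$, or $\Pi$. Averaging over $\psi$ selects the vectors $\kk=(k_p)$ for which $\prod\pf^{k_p}$ is principal.

The numbers $\E\,b_p(k)\overline{b_p(k')}$ are non-negative and vanish unless $k\equiv k'\pmod2$. Let $e_p(k)$ be their sum over $k'$. Since $b_p(k)\ll(|k|+1)p^{-|k|/2}$, we have
\[1\le e_p(0)\le1+O(1/p),\qquad e_p(k)\ll(|k|+1)p^{-\lceil|k|/2\rceil}.\]
The mean square in question is at most the sum of $\prod e_p(k_p)$ over the principal $\kk\ne0$. The sum over all $\kk$ is $\ll\ell^{O(1)}$.

A principal $\kk\ne0$ has $\prod p^{|k_p|}\ge q/4$. Put $y_1=e^{\sqrt\ell}$. By Rankin's trick with exponent $1/\sqrt\ell$, those $\kk$ which are supported on $p\le y_1$ contribute $O(\ell^{O(1)}/y_1)$. So do those with $|k_p|\ge3$ for some $p>y_1$.

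In the remaining vectors $k_p\in\{\pm1,\pm2\}$ for some $p>y_1$. Fix the other exponents. As $h$ is odd, $\pf$ is then confined to at most four classes. By \eqref{count} a class contains $O(1+X/\sqrt q)$ prime ideals of degree one and norm at most $X$. So the sum of $1/p$ over these primes is $O(1/y_1+q^{-1/2}\log y)$, which is enough.
\end{proof}

\section{Computing the Moments}

We cannot build the resonator from $F[g]$ itself. Its higher moments are dominated by the rare event that one of the $h$ Euler products exceeds $h$. This is the critical case of the random energy model \cite{BKL}. As in that model, the large values can be cut off while a fixed part of the variance is kept.

Put $P_\psi=\sum_{y<p\le z}\lambda_\psi(p)X_pp^{-1/2}$ and $U_\psi=e^{P_\psi}\omega(\Re P_\psi)$, where
\[\omega(x)=\frac1{2\pi i}\int_{1-i\ell}^{1+i\ell}e^{u(V-\sqrt V-x)+u^2/4}\,\frac{du}u.\]
Completing the integral, we have uniformly in $x$
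\[e^x\omega(x)=\frac{e^x}{\sqrt\pi}\int_{x-V+\sqrt V}^\infty e^{-u^2}du+O(e^{-\ell^2/5}).\]
By definition $U_\psi$ is a superposition, of total mass $O(e^{V-\sqrt V})$, of the unimodular functions
\begin{equation}\label{phase}
e^{i\phi},\qquad\phi=\Im P_\psi-\eta\Re P_\psi,\quad|\eta|\le\ell.
\end{equation}
In particular $U_\psi\ll he^{-\sqrt V}$ by \eqref{V}.

For $r\in C_c^\infty(0,\infty)$ put
\[R_\psi[r]=\int\tilde r(\xi)(R_\psi(w)-1)\,d\xi,\qquad Z[r]=\frac1h\sum_{\psi\ne\psi_0}E_\psi U_\psi R_\psi[r].\]
Note that $R_\psi[r]$ is a polynomial in the $X(n)$ with $\log n/\Lc$ in the support of $r$. Finally put
\[v=\frac{2\pi\mu}{\zeta(2)},\qquad c_0=\frac1{\sqrt\pi}\int_1^\infty e^{-u^2}du.\]

\begin{proposition}\label{prop:moments}
Fix real orthonormal $r_1,\dots,r_I\in C_c^\infty(0,\infty)$ and a polynomial $\Qc$ in $I$ variables. Put $Z_i=(c_0v)^{-1/2}Z[r_i]$, and let $\Zc_1,\dots,\Zc_I$ be independent standard complex Gaussians. Then the even moments of $|\Qc(Z)|$ tend to those of $|\Qc(\Zc)|$. Moreover, if $g(0)=1$ and $\gamma_i=(c_0v)^{1/2}\int gr_i$, then
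\[\E\,|\Qc(Z)|^2\Big|F[g]-1-\sum_i\gamma_iZ_i\Big|^2\le C\,\E|\Qc(\Zc)|^2\int_0^\infty(1+\alpha)|g(\alpha)|^2d\alpha+o(1).\]
Here $C$ depends only on $\mu$, and the estimate is uniform for $g$ in a bounded subset of $C_c^\infty(\R)$.
\end{proposition}

\begin{proof}
Once the first assertion is known, H\"older's inequality, \eqref{Fg} and Lemma \ref{lem:small} allow us to replace $F[g]-1$ by $h^{-1}\sum E_\psi Y_\psi[g]$. We condition on the $X_p$ with $p\le y$.

First we pass to Gaussian variables. For each $p>y$ and each pair $\{\psi,\bar\psi\}$ take an independent complex Gaussian $X_{p,\psi}$, of variance $1$ if $\psi\ne\psi_0$ and $2$ if $\psi=\psi_0$. Replace $\lambda_\psi(p)X_p$ by $\lambda_0(p)^{1/2}X_{p,\psi}$, and replace $\log F_p$ by its linear term.

Every moment in question is a superposition of expectations of products of boundedly many factors $M_\psi(w)$, $R_\psi(w)$, $e^{i\phi}$ and their conjugates. The total mass has expectation $q^{O(1)}$, and each product has expectation $\ll q^{O(1)}$. At one prime such a product is $\exp(\phi_1+\bar\phi_2)$. Here $\phi_j=c_jX_p+O(1/p)$ is a power series in $X_p$ without constant term, and $c_j\ll\ell p^{-1/2}$. Its expectation is $\exp(c_1\bar c_2+O(\ell^4p^{-2}))$. By \eqref{orth} the product over $p$ equals the Gaussian expectation times $1+O(e^{-\ell^3})$. So the replacement changes nothing in the limit. After it, the terms from different pairs $\{\psi,\bar\psi\}$ are independent and have mean zero.

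Next we compute the covariances for one $\psi\ne\psi_0$. Under the weight $|e^{P_\psi}|^2e^{-V}$ the variable $\Re P_\psi$ is normal with mean $V$ and variance $V/2$. Hence $\E|U_\psi|^2$ and $\E\,e^{P_\psi}\overline{U}_\psi$ are both $\sim c_0e^V$. For fixed $\xi$ we have $\|M_\psi(w)-e^{P_\psi}\|_2=o(e^{V/2})$, and always $\|M_\psi(w)\|_2\le e^{V/2}$. Put $H=L(1,\chi)\Lc/(\zeta(2)\Pi)$. For fixed $\xi,\xi'$ the formula \eqref{euler} gives
\[\E\,M_\psi(w)R_\psi(w)\overline{M_\psi(w')R_\psi(w')}\sim e^V\,\E\,R_\psi(w)\overline{R_\psi(w')}\sim\frac H{2+i\xi-i\xi'}.\]
Both expectations are bounded by their values at $\xi=\xi'=0$, and $He^{-V}\asymp G\to\infty$. By dominated convergence
\begin{align*}
H^{-1}\,\E|Y_\psi[g]|^2&\to\int_0^\infty|g|^2,\\
H^{-1}\,\E\,Y_\psi[g]\overline{U_\psi R_\psi[r_i]}&\to c_0\int gr_i,\\
H^{-1}\,\E\,U_\psi R_\psi[r_i]\overline{U_\psi R_\psi[r_j]}&\to c_0\int r_ir_j.
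\end{align*}
The left sides do not depend on $\psi$. The covariances without a conjugate vanish, as one sees by averaging over $p>z$. Summation over the pairs multiplies these covariances by $2h^{-2}\sum_{\psi\ne\psi_0}|E_\psi|^2$. By Lemma \ref{lem:small} this is close to $2\Pi/h$, and $2\Pi H/h\to v$.

Now consider a mixed moment of order $j\ge2$ of the variables $h^{-1}U_\psi R_\psi[r_i]$, $h^{-1}Y_\psi[g]$ and their conjugates, in which $Y_\psi$ occurs at most twice. Keep two factors, including every $Y_\psi$, and use $U_\psi\ll he^{-\sqrt V}$ in the others. The moment is
\[\ll h^{-2}e^Ve^{-(j-2)\sqrt V}G^{O(1)}\ll h^{-1}e^{-(j-2)\sqrt V}\ell^{O(1)}.\]
Cumulants add over independent terms. Therefore every joint cumulant of order $j\ge3$ of the $Z_i$, of $Y=h^{-1}\sum_{\psi\ne\psi_0}E_\psi Y_\psi[g]$ and of their conjugates, with $Y$ occurring at most twice, is
\[\ll\ell^{O(1)}e^{-\sqrt V}h^{-1}\sum_\psi|E_\psi|^j.\]

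It follows that each conditional moment is a non-random number, which tends to the corresponding Gaussian moment, plus an error of $L^2$-norm $O(\exp(-c\sqrt\ell))$. In the Gaussian limit $Y-\sum\gamma_i\Zc_i$ is independent of the $\Zc_i$ and has variance at most $v\int_0^\infty|g|^2$.

It remains to add the term $h^{-1}E_{\psi_0}Y_{\psi_0}[g]$. It is conditionally independent of the others and has mean zero. Squaring \eqref{euler} we get $H^{-2}\E|Y_{\psi_0}[g]|^2\to\int_0^\infty\alpha|g|^2d\alpha$. We also have $\E|E_{\psi_0}|^2\ll\Pi^2$, $\|E_{\psi_0}\|_4\ll\ell^{O(1)}$ and $\Pi H\asymp h$. So this term contributes $O(\E|\Qc(\Zc)|^2\int_0^\infty\alpha|g|^2d\alpha)+o(1)$.
\end{proof}

We return to the $t$-aspect. Write $\langle\cdot\rangle$ for the average over $T\le t\le2T$ with $X(n)=n^{-it}$.

\begin{lemma}\label{lem:transfer}
Suppose $r_i$ is supported in $(0,\delta_i]$, the polynomial $\Qc$ has degree $d_i\ge1$ in the $i$-th variable, $\sum d_i\delta_i\le1/100$, and $g$ vanishes beyond $1/100$. Then there are polynomials $Z_i^\flat$ in the $X_p,\overline X_p$ with the following property. The assertions of Proposition \ref{prop:moments} on the second and fourth moments, and its inequality, hold with $\langle\cdot\rangle$ and $Z_i^\flat$ in place of the expectation over $X$ and $Z_i$.
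\end{lemma}

\begin{proof}
In $E_\psi$ keep only the terms $X(n)$ with $n\le z$. For even $k$, the $L^k$-norm of the rest increases if its coefficients are replaced by $\tau(n)n^{-1/2}(n/z)^{1/\log y}$. So this norm is $\ll z^{-1/\log y}\ell^{O_k(1)}$.

In $U_\psi$ replace each function \eqref{phase} by the first $J=[\ell^5]$ terms of its Taylor series. The error is at most $|\phi|^J/J!$. Since $\|\phi\|_k\ll\ell\sqrt{k\ell}$ uniformly in $k$, this error has $L^k$-norm $O_k(e^{-J})$.

This defines $Z_i^\flat$, with $\|Z_i-Z_i^\flat\|_k\ll q^{-A}$ for any $A$. All our variables have norms $\ll q^{O_k(1)}$, so the moments change by $o(1)$. As $z^{J+1}=T^{o(1)}$, the expressions to be averaged are now sums of terms $c_{m,n}X(m)\overline{X(n)}$ with $(m,n)=1$, $mn\le T^{1/10}$ and $c_{m,n}\ll q^{O(1)}$. Their expectation is $c_{1,1}$, and their average over $t$ is $c_{1,1}+O(T^{-1/2})$.
\end{proof}

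\section{Constructing Zeros off the Line}

Fix $r\ge0$ in $C_c^\infty(\frac12,1)$ with $\int r^2=1$, and put $\hat r(u)=\int r(\alpha)e^{-u\alpha}d\alpha$. Let $b=(300I)^{-1/2}$ and
\[m(u)=1-b\sqrt{c_0v}\sum_{i=1}^I\hat r(2^{-i}u).\]
Fix $I$ so large that $m(0)<0$. This is possible however small $\mu$ is, because $bI\to\infty$. On the positive axis $m'>0$ and $m$ tends to $1$. So $m$ has a simple zero $u_0>0$.

Let $M$ be a large constant, to be fixed before $q\to\infty$. Put
\[\delta_i=2^{-i}/M,\qquad r_i(\alpha)=\delta_i^{-1/2}r(\alpha/\delta_i),\qquad b_i=-b\,\delta_i^{-1/2},\qquad d_i=[3b_i^2].\]
The $r_i$ are orthonormal and $\sum d_i\delta_i\le1/100$. Our resonator is
\[\Qc(\Zc)=\prod_{i=1}^I\sum_{k\le d_i}\frac{(b_i\Zc_i)^k}{k!}.\]
Since $|\Qc|\le\exp\sum|b_i\Zc_i|$, we have
\begin{equation}\label{Q4}
\E|\Qc|^2\ge1,\qquad\E|\Qc|^4\le e^{C_1M},
\end{equation}
with $C_1$ independent of $M$.

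For any polynomial $f$ in one variable,
\[\E|(\Zc_i-b_i)f(\Zc_i)|^2=\E|f(\Zc_i)|^2+\E|f'(\Zc_i)-b_if(\Zc_i)|^2.\]
This follows from $\E\,\Zc_i^k\overline{\Zc}{}_i^{\,l}=k!$ for $k=l$ and $0$ otherwise. For the $i$-th factor of $\Qc$ the last term is $b_i^{2d_i+2}/d_i!$, which is at most $1$ for large $M$. Hence
\begin{equation}\label{conc}
\E|\Qc|^2|\Zc_i-b_i|^2\le2\,\E|\Qc|^2.
\end{equation}

Fix $\omega_0\in C_c^\infty(\R)$ with $0\le\omega_0\le1$, equal to $1$ on $[0,1/200]$ and to $0$ beyond $1/100$. Put
\[P(s)=\sum_n\lambda^*(n)\omega_0\Big(\frac{\log n}\Lc\Big)n^{-s}.\]
Let $f_t(u)$ and $P_t(u)$ be the values of $F$ and $P$ at $s=\frac12+it+Mu/\Lc$. Fix $u_1>2u_0$ with $u_1\ge600(C_1+2)+2$ and $m(u_1)\ge\frac34$. For $j=2,3,4,5$ let $\Dc_j$ be the disc $|u-u_1|\le u_1-u_0/j$. These discs lie in the right half-plane and do not depend on $M$. Nor do the implied constants below.

\begin{lemma}\label{lem:three}
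If $M$ is large, and $q$ is large in terms of $M$, then on a set of $t\in[T,2T]$ of measure at least $\frac16e^{-C_1M}T$ we have
\begin{align}
|P_t(u)-m(u)|&\le M^{-1/3}&&\text{on }\Dc_4,\label{c1}\\
|f_t(u)-P_t(u)|&\le e^{(C_1+1)M}&&\text{on }\Dc_4,\label{c2}\\
|f_t(u)-P_t(u)|&\le e^{-M}&&\text{for }|u-u_1|\le1.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
We have $P_t(u)=F[g]$ with $g(\alpha)=e^{-Mu\alpha}\omega_0(\alpha)$. For this $g$ we find $\gamma_i=\sqrt{c_0v\delta_i}\,\hat r(2^{-i}u)$, so that $1+\sum\gamma_ib_i=m(u)$. For $u\in\Dc_5$ both $|\gamma_i|^2$ and $\int_0^\infty(1+\alpha)|g|^2d\alpha$ are $O(1/M)$. Write $\Qc$ for $\Qc(Z^\flat)$. By Lemma \ref{lem:transfer}, \eqref{conc} and the convergence of the moments of $\Qc\cdot(Z_i^\flat-b_i)$, which transfers in the same way,
\[\big\langle|\Qc|^2|P_t(u)-m(u)|^2\big\rangle\ll M^{-1}\big\langle|\Qc|^2\big\rangle.\]
Integrate over $\Dc_5$ and use subharmonicity. It follows that the set where \eqref{c1} holds carries at least half of the mass of $|\Qc|^2dt$. By Cauchy's inequality and \eqref{Q4} this set has measure at least $\frac15e^{-C_1M}T$.

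By \eqref{epsclass} we have $\varepsilon\ll1$. So \eqref{afe} and \eqref{B1} show that $L(\frac12+it)$ has bounded mean square over $[T/2,3T]$. The same is true of $P(\frac12+it)$, and it is classical for $1/\zeta(1+2it)$. Thus $|F-P|$ has bounded mean on the critical line. On the line $\Re s=2$ it is $O(T^{-1/400})$.

Apply the convexity theorem for mean values (cf.\ \cite[\S7.8]{T}) to $(F-P)(s)\frac{s-1}{s+1}e^{(s-i\tau)^2}$, and integrate over $\tau$. We obtain
\[\big\langle|f_t(u)-P_t(u)|\big\rangle\ll e^{-M\Re u/600}\qquad\text{for }u\in\Dc_5.\]
We integrate this over $\Dc_5$, and also over $|u-u_1|\le2$. By subharmonicity and the choice of $u_1$, each of \eqref{c2} and \eqref{c3} fails only on a set of measure $O(e^{-(C_1+1)M}T)$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $M$ is large and \eqref{c1}--\eqref{c3} hold, then $f_t$ has a zero in $\Dc_4$.
\end{lemma}

\begin{proof}
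Suppose not. We have $|f_t(u_1)|\ge\frac12$ and $\log|f_t|\le O(M)$ on $\Dc_4$. So $f_t'/f_t\ll M$ on $\Dc_3$ by the Borel--Carath\'eodory theorem. Consider the holomorphic function
\[W=P_t'-P_t\frac{f_t'}{f_t}=(P_t-f_t)'-(P_t-f_t)\frac{f_t'}{f_t}.\]
The first expression gives $W\ll M$ on $\Dc_3$. The second gives $W\ll Me^{-M}$ for $|u-u_1|\le\frac12$. By Hadamard's three circles theorem $W\ll Me^{-cM}$ on $\Dc_2$, with $c>0$ independent of $M$.

On the other hand, \eqref{c1} and Rouch\'e's theorem show that $P_t$ has a zero $u^*=u_0+O(M^{-1/3})$, which lies in $\Dc_2$. There $W(u^*)=P_t'(u^*)=m'(u_0)+O(M^{-1/3})$. Since $m'(u_0)>0$, this is a contradiction for large $M$.
\end{proof}

Now fix $M$ so that both lemmas apply. For every $t$ in a set of measure $\frac16e^{-C_1M}T$, the function $L(s)=\zeta(2s)F(s)$ has a zero $\beta+i\gamma$ with
\[\beta\ge\frac12+\frac{u_0M}{4\Lc},\qquad|\gamma-t|\le\frac{u_1M}\Lc.\]
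One zero serves a set of $t$ of measure at most $2u_1M/\Lc$. Hence there are $\gg M^{-1}e^{-C_1M}T\log T$ zeros off the critical line with $T<\gamma\le2T$. In view of \eqref{NT} this proves Theorem \ref{thm:off}.

Finally, Corollary \ref{cor:iff} follows in one direction from Corollary \ref{cor:class} with $k=\sqrt q/2$. In the other direction, if $\log T_q\ge\mu\sqrt q$ for some $\mu>0$ and infinitely many $q$, we apply Theorem \ref{thm:off} with $T=\exp(\mu\sqrt q)$.

\begin{thebibliography}{BKL}

\bibitem[AF]{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.

\bibitem[Ba]{Ba} W. D. Banks, \emph{On the OpenAI proof that Landau--Siegel zeros do not exist}, arXiv:2610.15483.

\bibitem[BH]{BH} E. Bombieri and D. A. Hejhal, \emph{On the distribution of zeros of linear combinations of Euler products}, Duke Math. J. 80 (1995), 821--862.

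\bibitem[BKL]{BKL} A. Bovier, I. Kurkova and M. L\"owe, \emph{Fluctuations of the free energy in the REM and the $p$-spin SK models}, Ann. Probab. 30 (2002), 605--651.

\bibitem[CI1]{CI1} J. B. Conrey and H. Iwaniec, \emph{Spacing of zeros of Hecke $L$-functions and the class number problem}, Acta Arith. 103 (2002), 259--312.

\bibitem[CI2]{CI2} J. B. Conrey and H. Iwaniec, \emph{Critical zeros of lacunary $L$-functions}, Acta Arith. 195 (2020), no.~3; arXiv:1607.03288.

\bibitem[DH]{DH} H. Davenport and H. Heilbronn, \emph{On the zeros of certain Dirichlet series}, J. London Math. Soc. 11 (1936), 181--185, 307--312.

\bibitem[De]{De} M. Deuring, \emph{Zetafunktionen quadratischer Formen}, J. Reine Angew. Math. 172 (1935), 226--252.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[Ke]{Ke} B. Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099.

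\bibitem[La]{La} Y. Lamzouri, \emph{Zeros of the Epstein zeta function to the right of the critical line}, arXiv:1907.06387.

\bibitem[LL]{LL} Y. Lamzouri and Y. Lee, \emph{The number of zeros of linear combinations of $L$-functions near the critical line}, arXiv:2010.10490.

\bibitem[O]{O} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, October 2026, github.com/openai/math.

\bibitem[PS]{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis I}, Springer, 1972.

\bibitem[RS]{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Selberg's central limit theorem for $\log|\zeta(\frac12+it)|$}, Enseign. Math. 63 (2017), 1--19.

\bibitem[Re]{Re} I. S. Rezvyakova, \emph{The Epstein zeta-function contains a positive proportion of non-trivial zeros on the critical line}, arXiv:2411.18492.

\bibitem[So]{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.

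\bibitem[St]{St} H. M. Stark, \emph{On the zeros of Epstein's zeta function}, Mathematika 14 (1967), 47--55.

\bibitem[T]{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}
\end{document}
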